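\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\numberwithin{equation}{section}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Hodge symmetry via K\"ahler identities on strata]{Hodge symmetry for rigid varieties\\ via K\"ahler identities on strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

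\begin{document}

\begin{abstract}
Achinger proved Hodge symmetry for smooth proper rigid spaces with projective semistable reduction in four situations: residue characteristic zero, good ordinary reduction, degree one, and combinatorial reduction. We give a shorter proof, which uses neither log hard Lefschetz nor the theory of polarized bigraded Hodge--Lefschetz modules. The restriction and Gysin maps between the strata of the special fiber satisfy K\"ahler identities, and these lead to a visibly symmetric formula for the Hodge numbers. In degree one, a single application of the Hodge index theorem takes their place.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold $X$, the numbers $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$ satisfy
\[
  h^{i,j}(X)=h^{j,i}(X).
\]
The reason is that, by the K\"ahler identities, $\partial$ and $\bar\partial$ have the same Laplacian, so that harmonic forms are stable under conjugation. Hard Lefschetz follows from the same identities, but one does not have to pass through it. In this paper we use this direct argument in rigid geometry, where it becomes finite-dimensional linear algebra.

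For a smooth proper rigid space, Li \cite{Li} proposed projective reduction as a substitute for the K\"ahler condition. Hansen and Li \cite{HansenLi} showed that over a $p$-adic field it forces $h^{1,0}=h^{0,1}$. Petrov \cite{Petrov} showed that it does not force symmetry in degrees $\geq 3$. The following positive result is the main theorem of \cite{Achinger}.

\begin{thmi}[Cases of Hodge symmetry] \label{thmi:main}
Let $K$ be a complete discretely valued field of characteristic zero whose residue field $k$ is perfect. Let $\fX$ be a proper semistable formal scheme over $\cO_K$, with rigid generic fiber $X$ and projective special fiber $Y$. Each of the following conditions implies $h^{i,j}(X)=h^{j,i}(X)$.
\begin{enumerate}[(a)]
  \item The field $k$ has characteristic zero (Theorem~\ref{thm:char0}).
  \item The field $k$ has characteristic $p>0$, and $Y$ is smooth and ordinary (Theorem~\ref{thm:padic}(i)).
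  \item One has $i+j=1$ (Theorems~\ref{thm:char0} and~\ref{thm:padic}(ii)).
  \item The field $k$ has characteristic $p>0$, and every intersection of components of $Y$ has a smooth projective lifting to characteristic zero with torsion-free relative Hodge cohomology, such that algebraic cycles span the cohomology of the geometric generic fiber (Theorem~\ref{thm:padic}(iii)).
\end{enumerate}
\end{thmi}

In (d), Achinger also asks that the intersections have torsion-free crystalline cohomology. We shall not need this.

The proof in \cite{Achinger} obtains (a), (c) and (d) from three cases of Kato's log hard Lefschetz conjecture, combined with logarithmic Serre or Poincar\'e duality. The cases needed for (a) and (d) rest on M.~Saito's theorem on polarized bigraded Hodge--Lefschetz modules \cite[4.2.2]{SaitoMHP}. The case needed for (c) rests on a series of lemmas adapted from Ito \cite{Ito} and on polarizations of Albanese varieties.

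We compute the Hodge numbers instead. Let $Y^{(m)}$ be the disjoint union of the $m$-fold intersections of components of $Y$. Let $\rho$ and $\tau$ be the restriction and Gysin maps between their cohomology groups, and let $\Lambda$ be the dual Lefschetz operator.

\begin{thmi}[Formula for the Hodge numbers] \label{thmi:formula}
Suppose that $\fX$ is strictly semistable, and that either $k=\CC$, or $k$ is algebraically closed and (d) holds. Let $A_m$ be the complex cohomology of $Y^{(m)}$ in the first case, and its complexified ring of cycle classes in the second. For the Hodge metric on $\bigoplus A_m$ one has (Lemma~\ref{lemma:kahler})
\[
  \rho^*=[\Lambda,\tau], \qquad \tau^*=-[\Lambda,\rho].
\]
If $\cH_m\subseteq A_m$ is the common kernel of $\rho,\tau,\rho^*,\tau^*$, then (Theorems~\ref{thm:char0} and~\ref{thm:padic}(iii))
\begin{equation} \label{eqn:formula}
  h^{i,j}(X)=\sum_{a,b\geq 0}\dim \cH_{a+b+1}^{\,i-a,\,j-b}.
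\end{equation}
\end{thmi}

To get Hodge symmetry from \eqref{eqn:formula}, conjugate and exchange $a$ with $b$. For (c), we show by one intersection-theoretic computation that the parts of weights $0$ and $2$ in $H^1$ have the same dimension (Proposition~\ref{prop:H1}). The monodromy operator plays no role in these arguments, and we need no product, Chern class or duality on logarithmic cohomology.

Apart from classical facts about smooth projective varieties, we quote the weight spectral sequence and the standard theorems comparing $X$ with $Y$. These are also inputs in \cite{Achinger}, and none of them uses an ample line bundle on $Y$.

The closest precedent for our method is the proof of Saito's theorem by Guill\'en and Navarro Aznar \cite{GNA}, following Deligne. They polarize the whole $E_1$-page and show that its Laplacian commutes with an action of ${\rm SL}_2\times{\rm SL}_2$. The use of a Laplacian and the computation of adjoints by a Weyl element come from there. Our simplification is to use only the classical $\mathfrak{sl}_2$ and the classical metric of each stratum. The Laplacian of $E_1$ is then block diagonal, and its kernel can be read off.

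Saito \cite[\S\S1--2]{SaitoPos} studies the same complex through the kernels and images of $\rho$ and $\tau$. Bloch--Gillet--Soul\'e \cite{BGS} and Ito \cite{Ito} applied positivity arguments of this kind to algebraic cycles. For complex smoothings, Chen \cite{Chen} and Sano \cite{Sano} derive Hodge symmetry from the weight-monodromy property. The use of the Hodge index theorem and of abelian varieties in low degrees goes back to Rapoport--Zink \cite{RZ}. The passage from slopes to Hodge numbers is as in \cite{Achinger} and \cite{Petrov}; in particular, the short proof of (b) is Achinger's.

After recalling the weight spectral sequence in \S\ref{s:wss}, we treat $H^1$ in \S\ref{s:H1} and prove the K\"ahler identities in \S\ref{s:kahler}. We return to $X$ in \S\ref{s:char0} (residue characteristic zero) and \S\ref{s:padic} (residue characteristic $p$).

\section{Strata and the weight spectral sequence}
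\label{s:wss}

\subsection{Standard reductions}

Hodge numbers are invariant under extension of $K$, and the hypotheses of Theorem~\ref{thmi:main} survive passage to the completed maximal unramified extension. We therefore take $k$ algebraically closed and $X$ connected of dimension $n\geq 1$.

We also take $\fX$ \emph{strictly} semistable, meaning that the components of $Y$ are smooth. This is automatic in (b) and (d). In (a) and (c), it is achieved by a finite extension of $K$ and a toroidal blow-up supported in the special fiber \cite{KKMS,TSaito}. Since $\fX$ is log smooth, this combinatorial construction works in any residue characteristic, and the special fiber stays projective.

\subsection{Restriction and Gysin maps}

Let $Y$ be a projective strictly semistable log scheme of pure dimension $n$ over the standard log point of $k$, for instance the special fiber of $\fX$. Write $\omega^\bullet_Y$ for its relative log de Rham complex. Order the components $Y_\alpha$ of $Y$. For $m\geq 1$, let $Y^{(m)}$ be the disjoint union of the $Y_I=\bigcap_{\alpha\in I}Y_\alpha$ with $|I|=m$. It is smooth and projective of pure dimension $n+1-m$, or empty.

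If $k=\CC$, then $H^*(Y^{(m)})$ is complex cohomology and $H^*(Y)=H^*(Y,\omega_Y^\bullet)$. If $k$ has characteristic $p$, these symbols denote crystalline and log crystalline cohomology with coefficients in $K_0=W(k)[1/p]$. We write $\int$ for the sum of the trace maps of the connected components of $Y^{(m)}$.

The alternating sums of restriction maps and of Gysin maps
\[
  \rho\colon H^t(Y^{(m)})\to H^t(Y^{(m+1)}),\qquad
  \tau\colon H^t(Y^{(m+1)})\to H^{t+2}(Y^{(m)})
\]
are transposes of each other:
\begin{equation} \label{eqn:transpose}
  \int \rho u\cdot v=\int u\cdot\tau v,\qquad \int\tau u\cdot v=\int u\cdot\rho v.
\end{equation}
We put $\tau=0$ on $H^*(Y^{(1)})$. The usual relations are
\begin{equation} \label{eqn:relations}
  \rho^2=0,\qquad \tau^2=0,\qquad \rho\tau+\tau\rho=0 \ \text{ on } H^*(Y^{(m)}) \text{ for } m\geq 2.
\end{equation}
In the last one, the off-diagonal terms cancel by transversality, and the diagonal term on $Y_I$ is multiplication by $\sum_\alpha c_1(\cO(Y_\alpha))|_{Y_I}=0$.

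Fix an ample line bundle on $Y$. Let $\xi$ be its class on each $Y^{(m)}$, and let $L$ be multiplication by $\xi$. Since the bundle is defined on all of $Y$, the operator $L$ commutes with $\rho$ and $\tau$.

\subsection{The weight spectral sequence}

We use the following theorem of Steenbrink \cite{Steenbrink,FN} over $\CC$, and of Mokrane \cite{Mokrane} and Nakkajima \cite{Nakkajima} in characteristic~$p$.

\begin{thm} \label{thm:wss}
There is a spectral sequence converging to $H^*(Y)$ and degenerating at $E_2$, with
\[
  E_1=\bigoplus_{t,a,b\geq 0}H^t(Y^{(a+b+1)})(-a).
\]
The displayed summand lies in $E_1^{b-a,\,t+2a}$, so it has total degree $t+a+b$. The differential is
\begin{equation} \label{eqn:d}
  (dv)_{a,b}=\rho\, v_{a,b-1}+\tau\, v_{a+1,b}\qquad (v_{a,-1}=0).
\end{equation}
In characteristic $p$, the spectral sequence is compatible with Frobenius. Over $\CC$, it is a spectral sequence of mixed Hodge structures, and ${\rm gr}^i_F H^{i+j}(Y)=H^j(Y,\omega^i_Y)$.
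\end{thm}

The twist $(-a)$ raises slopes by $a$ and Hodge types by $(a,a)$. The other sign conventions for $d$ found in the literature give isomorphic complexes.

\section{\texorpdfstring{Symmetry of weights for $H^1$}{Symmetry of weights for H1}}
\label{s:H1}

In this section $k$ has characteristic $p$. By Theorem~\ref{thm:wss}, the graded pieces of $H^1(Y)$ are
\begin{align*}
  E_2^{1,0}&=\ker\big(\rho|H^0(Y^{(2)})\big)\big/\rho H^0(Y^{(1)}),\\
  E_2^{0,1}&=\ker\big(\rho|H^1(Y^{(1)})\big),\\
  E_2^{-1,2}&=\big(\ker\rho\cap\ker\tau\cap H^0(Y^{(2)})\big)(-1).
\end{align*}

We recall the Hodge index theorem \cite[XIII, \S\S4 and 7]{SGA6}. Let $D$ be a $\QQ$-divisor on a connected smooth projective variety of dimension $n\geq 2$, with $\xi^{n-1}D=0$ for an ample class $\xi$. Then $\xi^{n-2}D^2\leq 0$. If equality holds, then a multiple of $D$ is algebraically equivalent to zero, so the cohomology class of $D$ vanishes.

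\begin{prop} \label{prop:H1}
One has $\dim E_2^{1,0}=\dim E_2^{-1,2}$.
\end{prop}

\begin{proof}
Let $C_m=\QQ^{\pi_0(Y^{(m)})}$, so that $H^0(Y^{(m)})=C_m\otimes K_0$. The form $\langle x,y\rangle=\int\xi^{n-1}xy$ on $C_2$ is diagonal with positive entries. Hence
\[
  U=\{x\in C_2 : \rho x=0,\ x\perp\rho C_1\}
\]
has the same dimension as $E_2^{1,0}$. By \eqref{eqn:transpose}, we have $\langle x,\rho z\rangle=\int\xi^{n-1}\tau x\cdot z$. So $x\perp \rho C_1$ means that $\tau x$ has degree zero on every component of $Y^{(1)}$. Ignoring the twist, this gives $E_2^{-1,2}\subseteq U\otimes K_0$.

Conversely, let $x\in U$. Then $\tau x$ is the class of a $\QQ$-divisor of degree zero on every component. If $n=1$, this says that $\tau x=0$. If $n\geq 2$, then \eqref{eqn:transpose} and \eqref{eqn:relations} give
\[
  \int\xi^{n-2}(\tau x)^2=\int\xi^{n-2}x\cdot\rho\tau x=-\int\xi^{n-2}x\cdot\tau\rho x=0.
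\]
By the Hodge index theorem, every component contributes a number $\leq 0$ to the left side. All contributions therefore vanish, and $\tau x=0$. Thus $E_2^{-1,2}=U\otimes K_0$.
\end{proof}

\begin{cor} \label{cor:H1}
The sum of the Frobenius slopes of $H^1(Y)$ is $\frac12\dim H^1(Y)$.
\end{cor}

\begin{proof}
The pieces $E_2^{1,0}$ and $E_2^{-1,2}$ have slopes $0$ and $1$ and the same dimension, so it remains to treat $E_2^{0,1}$. Let $\Alb(Y^{(m)})$ be the product of the Albanese varieties of the components of $Y^{(m)}$. Its $H^1$ is $H^1(Y^{(m)})$, and $\rho$ is induced by a homomorphism $\Alb(Y^{(2)})\to\Alb(Y^{(1)})$. If $B$ is the cokernel and $g=\dim B$, then $E_2^{0,1}=H^1(B)$. This space has dimension $2g$, and its determinant $H^{2g}(B)$ has slope $g$.
\end{proof}

\section{K\"ahler identities and varieties of combinatorial type}
\label{s:kahler}

\subsection{The identities}
\label{ss:identities}

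For $m\geq 1$, let $T_m$ be a smooth complex projective variety of pure dimension $n+1-m$, possibly disconnected or empty, with a rational ample class. Put $A_m=H^*(T_m,\CC)$ and $A=\bigoplus A_m$, and let $L$ be the Lefschetz operator. Suppose given maps
\[
  \rho\colon A_m\to A_{m+1},\qquad \tau\colon A_{m+1}\to A_m \qquad (\tau=0\text{ on }A_1),
\]
defined over the reals and of Hodge types $(0,0)$ and $(1,1)$. We assume that they commute with $L$ and satisfy \eqref{eqn:transpose} and \eqref{eqn:relations}, with $T_m$ in place of $Y^{(m)}$. The basic example is $T_m=Y^{(m)}$ for $k=\CC$, but we do not require the maps to come from morphisms of varieties.

By the classical hard Lefschetz theorem, $A$ is a representation of $\mathfrak{sl}_2$ with raising operator $L$ and lowering operator $\Lambda$, in which $H^t(T_m)$ has weight $t-\dim T_m$. Let $w=e^Le^{-\Lambda}e^L$ be the Weyl element. Both $\Lambda$ and $w$ are real. For $x$ primitive of weight $-\ell$ one has
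\begin{equation} \label{eqn:weyl}
  w\,\frac{L^\nu x}{\nu!}=(-1)^\nu\,\frac{L^{\ell-\nu}x}{(\ell-\nu)!}\qquad(0\leq \nu\leq \ell).
\end{equation}

The \emph{Hodge metric} on $A$ makes the spaces $H^{r,s}(T_m)$ mutually orthogonal, and is given on each of them by
\[
  (u,v)=c_{r,s}\int u\cdot w\bar v,\qquad c_{r,s}=\sqrt{-1}^{\,r-s}(-1)^{(r+s)(r+s-1)/2}.
\]
Note that $c_{r+1,s+1}=-c_{r,s}$. The metric is positive definite. Indeed, the Lefschetz decomposition is orthogonal, and for $x\neq 0$ primitive of type $(r,s)$ and weight $-\ell$, formula \eqref{eqn:weyl} shows that $(L^\nu x,L^\nu x)$ is a positive multiple of $c_{r,s}\int x\cdot L^\ell\bar x$. This is positive by the Hodge--Riemann relations. A star denotes the adjoint for this metric.

\begin{lemma}[K\"ahler identities] \label{lemma:kahler}
One has $\rho^*=[\Lambda,\tau]$ and $\tau^*=-[\Lambda,\rho]$. Consequently,
\begin{align}
  \rho\tau^*+\tau^*\rho&=0 &&\text{on } A, \label{eqn:anti}\\
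  \rho\rho^*+\rho^*\rho&=\tau\tau^*+\tau^*\tau &&\text{on } A_m \text{ for } m\geq 2. \label{eqn:laplace}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be $\rho$ or $\tau$. It commutes with $L$ and raises weights by one. In the representation $\End(A)$, it is thus zero or a highest weight vector of weight one. So $[\Lambda,f]$ is primitive of weight $-1$, with $[L,[\Lambda,f]]=f$. The Weyl element acts on $\End(A)$ by conjugation, and by \eqref{eqn:weyl} it sends $[\Lambda,f]$ to $f$. In other words,
\[
  fw=w[\Lambda,f].
\]
Let $u$ have type $(r,s)$. Taking $v$ of type $(r,s)$ in the first line and of type $(r+1,s+1)$ in the second, we get from \eqref{eqn:transpose}
\begin{align*}
  (\rho u,v)&=c_{r,s}\int u\cdot\tau w\bar v=(u,[\Lambda,\tau]v),\\
  (\tau u,v)&=-c_{r,s}\int u\cdot\rho w\bar v=-(u,[\Lambda,\rho]v).
\end{align*}
This proves the first assertion. Applying the derivation $[\Lambda,-]$ to $\rho^2=0$ gives \eqref{eqn:anti}. Applying it to $\rho\tau+\tau\rho=0$ on $A_m$, which $\Lambda$ preserves, gives \eqref{eqn:laplace}.
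\end{proof}

\subsection{Harmonic classes}

Let $V=\bigoplus_{a,b\geq 0}A_{a+b+1}$, with the orthogonal sum metric and the differential \eqref{eqn:d}. We give it the bigrading
\[
  V^{i,j}=\bigoplus_{a,b\geq 0}H^{i-a,\,j-b}(T_{a+b+1}),
\]
for which $d$ has bidegree $(0,1)$. Write $H^{i,j}(V)$ for the cohomology at $V^{i,j}$. Let $\cH_m\subseteq A_m$ be the common kernel of $\rho,\tau,\rho^*,\tau^*$. By Lemma~\ref{lemma:kahler}, all four operators are real and of pure Hodge type. Hence $\cH_m=\bigoplus\cH_m^{r,s}$, and conjugation exchanges $\cH_m^{r,s}$ with $\cH_m^{s,r}$.

\begin{thm} \label{thm:harmonic}
One has $H^{i,j}(V)\simeq\bigoplus_{a,b\geq 0}\cH_{a+b+1}^{\,i-a,\,j-b}$. In particular, $H^{i,j}(V)$ and $H^{j,i}(V)$ have the same dimension.
\end{thm}

\begin{proof}
Write $d=d_\rho+d_\tau$ according to the two terms of \eqref{eqn:d}. For all $a,b\geq 0$, the operator $d_\rho$ maps the summand $(a,b)$ to $(a,b+1)$ by $\rho$, and $d_\tau^*$ maps it to $(a+1,b)$ by $\tau^*$. By \eqref{eqn:anti}, these two operators anticommute, and hence so do their adjoints. Therefore
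\[
  \Delta:=dd^*+d^*d=(d_\rho d_\rho^*+d_\rho^*d_\rho)+(d_\tau d_\tau^*+d_\tau^*d_\tau).
\]
Thus $\Delta$ preserves every summand, and a vector $v$ in the summand $(a,b)$ lies in $\ker\Delta$ exactly when
\[
  \rho v=0,\qquad \tau^*v=0,\qquad \rho^*v=0\ \text{ if } b>0,\qquad \tau v=0\ \text{ if } a>0.
\]
These conditions are equivalent to $v\in\cH_{a+b+1}$. For $a=b=0$, this is because $\rho^*$ and $\tau$ vanish on $A_1$. Otherwise \eqref{eqn:laplace} gives
\[
  \|\rho v\|^2+\|\rho^*v\|^2=\|\tau v\|^2+\|\tau^*v\|^2.
\]
The conditions make the left side zero if $b>0$ and the right side zero if $a>0$, so all four terms vanish.

Since $V$ is finite-dimensional, its cohomology is isomorphic to $\ker\Delta$, which proves the formula. The symmetry follows by conjugating and exchanging $a$ with $b$.
\end{proof}

\subsection{Varieties of combinatorial type}

Suppose now that $k$ has characteristic $p$.

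\begin{defin}
A connected smooth projective variety $S$ over $k$ is \emph{of combinatorial type} if it has a smooth projective lifting $\fS$ over a complete discrete valuation ring $R$ of characteristic zero with residue field $k$, such that all $H^j(\fS,\Omega^i_{\fS/R})$ are torsion-free and algebraic cycles span the cohomology of the geometric generic fiber.
\end{defin}

Condition (d) says that the connected components of all $Y^{(m)}$ are of this type. Write $A(S)\subseteq H^*(S)$ for the $\QQ$-span of the cycle classes. Part (i) of the next lemma is a specialization argument, as in \cite[\S 6]{Achinger}.

\begin{lemma} \label{lemma:comb}
Let $S$ be of combinatorial type, with an ample class $\xi$.
\begin{enumerate}[(i)]
  \item One has $A(S)\otimes K_0=H^*(S)$. There is a smooth complex projective variety $T$, whose cohomology is spanned by algebraic cycles, and an isomorphism of graded algebras $H^*(T,\QQ)\simeq A(S)$ which preserves $\int$ and takes a rational ample class to $\xi$.
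  \item The variety $S$ is ordinary, that is, $H^j(S,B\Omega^i)=0$ for all $i,j$, where $B\Omega^i=d\Omega_S^{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a finite extension of $R$, choose homogeneous cycles $z_1,\dots,z_N$ on the generic fiber whose classes form a basis of its geometric cohomology. Descend the generic fiber and these cycles to a finitely generated field, and embed that field in $\CC$. This gives $T$, together with a basis of $H^*(T,\QQ)$.

Specialization of cycles respects products and degrees \cite[\S 20.3]{Fulton}. So the specializations $z_\nu'$ have the same invertible intersection matrix as the $z_\nu$, and their classes are linearly independent in $H^*(S)$. They form a basis, because $S$ and $T$ have the same Betti numbers. Any cycle on $S$ has rational intersection numbers with the $z'_\nu$, so its class lies in their $\QQ$-span. Hence $A(S)\otimes K_0=H^*(S)$, and $z_\nu\mapsto z'_\nu$ is a graded linear isomorphism $H^*(T,\QQ)\to A(S)$. It preserves $\int$ and all double and triple intersection numbers, so it is multiplicative.

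Finally, write $\xi=\sum\lambda_\nu z'_\nu$, where only divisors occur. The closure of $\sum\lambda_\nu z_\nu$ is a $\QQ$-divisor on the regular scheme $\fS$. Its restriction to $S$ is numerically equivalent to $\xi$, hence ample. By openness of ampleness, it is ample on the generic fiber.

(ii) Cycle classes have Hodge type $(r,r)$, so $h^{i,j}(T)=0$ for $i\neq j$. Torsion-freeness and base change give $H^j(S,\Omega^i)=0$ for $i\neq j$. Let $Z\Omega^i$ be the sheaf of closed forms. The Cartier operator $C$ and the differential give exact sequences of abelian sheaves
\[
  0\to B\Omega^i\to Z\Omega^i\xrightarrow{C}\Omega^i\to 0,\qquad
  0\to Z\Omega^i\to\Omega^i\xrightarrow{d}B\Omega^{i+1}\to 0.
\]
Hence
\[
  H^j(B\Omega^i)\simeq H^j(Z\Omega^i)\simeq H^{j-1}(B\Omega^{i+1})\qquad\text{for } j\notin\{i,i+1\}.
\]
If $j<i$, we iterate this from left to right and reach a group of negative degree. If $j\geq i$, we iterate from right to left and get $H^j(B\Omega^i)\simeq H^{i+j}(B\Omega^0)=0$.
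\end{proof}

\section{Hodge symmetry in residue characteristic zero}
\label{s:char0}

We need one theorem of Illusie, Kato and Nakayama \cite[Theorem~7.1, Corollary~7.2]{IKN}. Let $f$ be a proper, log smooth and exact morphism of fs log schemes in characteristic zero, and assume that the stalks of $\mathcal M/\cO^\times$ on the base are free monoids. Then the relative log Hodge sheaves $R^jf_*\omega^i$ are locally free and commute with base change.

\begin{thm} \label{thm:char0}
Let $\fX$ be as in Theorem~\ref{thmi:main}, with $k$ of characteristic zero. Then $h^{i,j}(X)=h^{j,i}(X)$ for all $i,j$. For $k=\CC$, formula \eqref{eqn:formula} holds.
\end{thm}

\begin{proof}
Write $\cO_K\simeq k[\![\pi]\!]$. Apply the theorem just quoted to $\fX$ modulo every power of $\pi$, and pass to the limit. We find that $H^j(\fX,\omega^i_{\fX/\cO_K})$ is free with reduction $H^j(Y,\omega_Y^i)$, so
\[
  h^{i,j}(X)=\dim_k H^j(Y,\omega^i_Y).
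\]
The log scheme $Y$ and its ample bundle descend to a finitely generated field. To compute the right side, we may therefore assume $k=\CC$.

Take $T_m=Y^{(m)}$ in \S\ref{ss:identities}. A class of type $(r,s)$ in the summand $(a,b)$ of $E_1$ has total degree $r+s+a+b$ and contributes to ${\rm gr}_F^{r+a}$. So ${\rm gr}^i_F E_1$ in total degree $i+j$ is $V^{i,j}$. As ${\rm gr}_F$ is exact on mixed Hodge structures, Theorem~\ref{thm:wss} gives $\dim H^j(Y,\omega^i_Y)=\dim H^{i,j}(V)$. Theorem~\ref{thm:harmonic} now gives both assertions.
\end{proof}

\section{\texorpdfstring{Hodge symmetry in residue characteristic $p$}{Hodge symmetry in residue characteristic p}}
\label{s:padic}

Let $k$ have characteristic $p$. The log scheme $Y$ is \emph{ordinary} if $H^j(Y,d\omega_Y^{i})=0$ for all $i,j$. We quote three comparison results for a proper strictly semistable formal scheme $\fX$, in the same generality in which \cite{Achinger} quotes them.

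\begin{enumerate}[(P1)]
  \item One has $\dim H^q(Y)=\sum_{i+j=q}h^{i,j}(X)$, and the slopes of $H^q(Y)$ add up to $\sum_{i+j=q}i\,h^{i,j}(X)$. This is the equality of endpoints for the weakly admissible module $H^q(Y)$, filtered by the Hyodo--Kato isomorphism $H^q(Y)\otimes K\simeq H^q_{\rm dR}(X)$ \cite{CN}, together with the degeneration of the Hodge spectral sequence of $X$ \cite{Scholze}.
  \item If $Y$ is ordinary, then the slope filtration and the Hodge filtration are opposite under that isomorphism \cite[Corollaire~2.6]{Illusie}. Thus $h^{i,j}(X)$ is the multiplicity of the slope $i$ in $H^{i+j}(Y)$.
  \item If all $Y^{(m)}$ are ordinary, then $Y$ is ordinary \cite[Proposition~1.6]{Illusie}.
\end{enumerate}

The next theorem completes the proofs of Theorems~\ref{thmi:main} and~\ref{thmi:formula}.

\begin{thm} \label{thm:padic}
Let $\fX$ be as in Theorem~\ref{thmi:main}, with $k$ of characteristic $p$.
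\begin{enumerate}[(i)]
  \item If $Y$ is smooth and ordinary, then $h^{i,j}(X)=h^{j,i}(X)$ for all $i,j$.
  \item One has $h^{1,0}(X)=h^{0,1}(X)$.
  \item If the connected components of all $Y^{(m)}$ are of combinatorial type, then \eqref{eqn:formula} holds, and $h^{i,j}(X)=h^{j,i}(X)$ for all $i,j$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Hard Lefschetz \cite{KM} and Poincar\'e duality for the smooth projective variety $Y$ give $H^q(Y)\simeq H^q(Y)^\vee(-q)$. The slopes $i$ and $q-i$ thus have the same multiplicity in $H^q(Y)$, and (P2) applies.

(ii) By (P1) and Corollary~\ref{cor:H1}, we have $h^{1,0}(X)=\frac12\big(h^{1,0}(X)+h^{0,1}(X)\big)$.

(iii) By Lemma~\ref{lemma:comb}(ii) and (P3), $Y$ is ordinary. So $h^{i,j}(X)$ is the multiplicity of the slope $i$ in $H^{i+j}(Y)$, by (P2).

Let $T_m$ be the disjoint union of the varieties that Lemma~\ref{lemma:comb}(i) attaches to the components of $Y^{(m)}$, so that $H^*(T_m,\QQ)\simeq A(Y^{(m)})$. Restriction and Gysin maps preserve cycle classes. Hence $\rho$ and $\tau$ act on $\bigoplus H^*(T_m,\QQ)$, commute with $L$, and satisfy \eqref{eqn:transpose} and \eqref{eqn:relations}. They have the required Hodge types, since the cohomology of $T_m$ is spanned by classes of type $(r,r)$. We are therefore in the setting of \S\ref{ss:identities}, and the complex $V_\QQ=\bigoplus_{a,b\geq 0}A(Y^{(a+b+1)})$ satisfies
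\[
  V_\QQ\otimes\CC=V,\qquad V_\QQ\otimes K_0=E_1.
\]
A cycle class of codimension $r$ in the summand $(a,b)$ has bidegree $(r+a,r+b)$ in $V$. In $E_1$, it has slope $r+a$ and total degree $2r+a+b$. So the part of $E_1$ of slope $i$ and total degree $i+j$ is $V^{i,j}_\QQ\otimes K_0$. By Theorem~\ref{thm:wss}, we get $h^{i,j}(X)=\dim H^{i,j}(V)$, and Theorem~\ref{thm:harmonic} finishes the proof.
\end{proof}

\end{document}
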